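\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\bR{\mathbb{R}}
\newcommand\RN{\mathbb{R}^N}
\newcommand\cC{\mathcal{C}}
\newcommand\cM{\mathcal{M}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\cS{\mathcal{S}}
\newcommand\an[1]{\langle #1 \rangle}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title[Convex components as communicating classes]{Convex components of martingale transports as communicating classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

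\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ob{\l}\'oj and Siorpaes that the convex components of two measures in convex order partition $\RN$ into relatively open convex sets whose closures confine every martingale transport. We realise the components as the communicating classes of a reachability relation, and derive their properties from the chain rule for Jensen gaps. The original definition of the components must be restricted to summable test sequences, since the theorem is false otherwise. A separate argument shows that this correction loses nothing: the resulting components are the smallest possible.
\end{abstract}

\maketitle

\section{Introduction}

Martingale optimal transport studies couplings of two given measures under which mass moves without drift. It arose from the search for model-independent bounds on option prices, see Beiglb\"ock et al.\ \cite{BHP} and Galichon et al.\ \cite{GHT}. Unlike in classical transport, the marginals alone may forbid any exchange of mass between certain regions of space. On the real line, Beiglb\"ock and Juillet \cite{BJ} and Beiglb\"ock et al.\ \cite{BNT} showed that these regions are the intervals on which the potential functions of the two marginals differ. Ob{\l}\'oj and Siorpaes \cite{OS} and, independently, De March and Touzi \cite{DMT} found the analogous decomposition of $\RN$. The purpose of this note is to give an elementary proof of the main theorem of \cite{OS}.

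Fix probability measures $\mu,\nu$ on $\RN$ with finite first moments, and write $\an{\lambda,\phi}=\int\phi\,d\lambda$. We assume throughout that $\mu\preceq_c\nu$, that is, $\an{\nu-\mu,\phi}\ge0$ for all $\phi$ in the cone $\cC$ of convex Lipschitz functions on $\RN$. Let $\Pi(\mu,\nu)$ be the set of couplings of $\mu$ and $\nu$. The set $\cM(\mu,\nu)$ of martingale transports consists of the couplings $\theta=\mu\otimes\gamma$ for which $\gamma_x=\gamma(x,\cdot)$ has barycentre $x$ for $\mu$-a.e.\ $x$.

The components are defined as follows. Let $\cO$ be the family of non-empty, relatively open convex sets. A sequence $\Phi=(\phi_n)$ in $\cC$ is \emph{asymptotically affine} on $V$ if $\phi_n-a_n\to0$ pointwise on $V$ for some affine functions $a_n$. Put
\begin{align}
A_x(\Phi)&:=\ri\co\bigcup\{V\in\cO: x\in V,\ \Phi\text{ is asymptotically affine on }V\},\label{eq:A}\\
\cS&:=\Big\{\Phi=(\phi_n)\subseteq\cC:\ \sum_n\an{\nu-\mu,\phi_n}<\infty\Big\},\label{eq:S}\\
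E_x&:=\essinf_{\Phi\in\cS}\overline{A_x(\Phi)},\label{eq:E}
\end{align}
where the essential infimum is the greatest lower bound for $\mu$-a.e.\ inclusion. The \emph{convex component} $C_x$ is the relative interior of the smallest face of $E_x$ containing $x$. In particular, $C_x=\ri E_x$ whenever $x\in\ri E_x$.

This is \cite[Definition 3.11]{OS} with one necessary correction. There, \eqref{eq:S} is replaced by the weaker condition $\an{\nu-\mu,\phi_n}\to0$. With that condition the theorem below is false, see Example \ref{ex:summable}. The proof of \cite[Proposition 3.7]{OS} passes to a subsequence, which can enlarge $A_x(\Phi)$; for summable sequences this step is not needed.

\begin{theorem}[{cf.\ \cite[Theorem 1.1]{OS}}]\label{thm:main}
The essential infimum \eqref{eq:E} exists, and it has a version for which the following hold.
\begin{enumerate}
\item[(i)] For all $x,y\in\RN$, the set $C_x$ is convex, relatively open and contains $x$, and either $C_x=C_y$ or $C_x\cap C_y=\emptyset$.
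\item[(ii)] For every $\theta=\mu\otimes\gamma\in\cM(\mu,\nu)$ we have $\gamma_x(\overline{C_x})=1$ for $\mu$-a.e.\ $x$. Equivalently, $\theta$ is concentrated on $\gr(\overline C):=\{(x,y):y\in\overline{C_x}\}$.
\end{enumerate}
Moreover, the infimum is attained by a single sequence, and the graphs $\gr(C)$ and $\gr(\overline C)$ are Borel.
\end{theorem}

The last sentence goes beyond \cite{OS}, where measurability is left unproved.

The proof imitates the decomposition of a Markov chain into communicating classes. Given $\Phi$, say that $y$ is reachable from $x$ if a martingale step from $x$ can hit $y$ with positive probability while the Jensen gaps of the $\phi_n$ stay bounded. A single identity, \eqref{eq:chain} below, shows both that the communicating classes are relatively open convex sets and that such steps stay in their closures. It then remains to choose the $\Phi$ with the smallest classes. Apart from basic measure theory, we use only Jensen's inequality, supporting affine functions and two textbook facts about relative interiors.

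Earlier constructions require more. The argument of \cite{OS} rests on convergence and measurable selection of subgradients, a theorem on measures carried by faces of non-closed convex sets, and essential infima of random sets in the Wijsman topology. De March and Touzi \cite{DMT} develop a theory of tangent convex functions, with a Koml\'os-type compactness result, and obtain an analytically measurable paving. Backhoff-Veraguas et al.\ \cite[Lemma 3.7]{BBHK} give a shorter argument under an additional hypothesis. Ciosmak \cite{Cio}, in a far more general setting, constructs a kernel with maximal supports and then proves that the resulting components are equal or disjoint off a null set. Schachermayer and Tschiderer \cite{ST} assume finite second moments and obtain a Borel paving from the duality theory of stretched Brownian motion.

Several of our ingredients have precedents. The closest is \cite{ST}, where a paving is read off from one sequence of convex functions through boundedness modulo affine functions, under a summability condition like \eqref{eq:S}. The case of a single function is treated by Gozlan et al.\ \cite{GLS}. Ghoussoub et al.\ \cite{GKL} describe the cells of one fixed transport as equivalence classes, and mutual reachability is akin to the Gleason parts used in \cite{Cio}. Integrating Jensen gaps against $\mu$ is taken from \cite{OS}. The choice of the best $\Phi$ is the usual exhaustion argument for essential infima, used in this context in \cite{DMT,BBHK}.

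Our second result shows that no other repair of the definition could give a stronger theorem. A set is called polar for a family of measures if each of them gives it zero mass.

\begin{theorem}\label{thm:min}
\begin{enumerate}
\item[(i)] Let $(K_x)_{x\in\RN}$ be closed convex sets with Borel graph. If every $\theta\in\cM(\mu,\nu)$ is concentrated on $\gr(K)$, then $C_x\subseteq K_x$ for $\mu$-a.e.\ $x$.
\item[(ii)] A Borel subset of $\gr(C)$ is $\cM(\mu,\nu)$-polar if and only if it is $\Pi(\mu,\nu)$-polar.
\end{enumerate}
\end{theorem}

Part (ii) is \cite[Conjecture 1.3]{OS}. Both parts are known for the pavings of \cite{DMT,Cio}; we prove them directly for the components defined above.

Section \ref{sec:examples} contains two examples. Section \ref{sec:components} introduces reachability, states three propositions about it and deduces Theorem \ref{thm:main}. The propositions are proved in Section \ref{sec:proofs}. Section \ref{sec:min} proves Theorem \ref{thm:min} and is not needed for Theorem \ref{thm:main}.

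\section{Examples}\label{sec:examples}

\begin{example}\label{ex:line}
Let $N=1$ and suppose that $\an{\nu-\mu,|\cdot|}=0$. Then $\phi_n=n|\cdot|$ defines a sequence in $\cS$. For a probability $\alpha$ with barycentre $x$, the gaps $\an{\alpha,\phi_n}-\phi_n(x)$ are bounded exactly when $\alpha$ is carried by $[0,\infty)$ or by $(-\infty,0]$. So the points reachable from $x>0$ form the half-line $[0,\infty)$, while from $0$ only $0$ is reachable. The communicating classes are $(-\infty,0)$, $\{0\}$ and $(0,\infty)$. Mass may reach the boundary of its class but cannot return from there, which is why closures appear in Theorem \ref{thm:main}.
\end{example}

\begin{example}[Summability is needed]\label{ex:summable}
As in \cite[Example 2.2]{OS}, let $\mu$ be uniform on $(0,1)\times\{0\}$ and $\nu$ uniform on $(0,1)\times\{-1,1\}$. Sending $(t,0)$ to $(t,\pm1)$ with equal probabilities is a martingale transport. We modify the functions of \cite[Example 3.10]{OS} so that their kink sweeps repeatedly across the support of $\mu$. Let $\Phi$ list, in lexicographic order,
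\[
\phi_{m,j}(t,s):=|s-mt+j/m|,\qquad m\ge1,\quad 0\le j\le m^2 .
\]
Then
\[
\an{\nu-\mu,\phi_{m,j}}=\int_0^1\big(1-|mt-j/m|\big)^+dt\le\frac1m\longrightarrow0 .
\]
Fix $x=(t,0)$ with $0<t<1$, and $v=(v_1,v_2)\neq0$. For $j=\lfloor m^2t\rfloor$ we have
\[
\phi_{m,j}(x+v)+\phi_{m,j}(x-v)-2\phi_{m,j}(x)\ge2|v_2-mv_1|-2/m,
\]
and the right-hand side has a positive, possibly infinite, limit as $m\to\infty$. So $\Phi$ is not asymptotically affine on $\{x-v,x,x+v\}$, and hence $A_x(\Phi)=\{x\}$. If $\Phi$ were admitted in \eqref{eq:E}, we would get $C_x=\{x\}$ for $\mu$-a.e.\ $x$, and Theorem \ref{thm:main}(ii) would force $\mu=\nu$.
\end{example}

\section{Convex components as communicating classes}\label{sec:components}

\subsection{Notation}
We write $\co K$, $\ri K$ and $\overline K$ for the convex hull, relative interior and closure. For a non-empty convex set $K$ we use the following two facts \cite[Theorems 6.3 and 6.4]{Roc}. First, $\overline{\ri K}=\overline K$ and $\ri\overline K=\ri K$. Second, $x\in\ri K$ if and only if for every $y\in K$ there are $w\in K$ and $t\in(0,1)$ with $x=ty+(1-t)w$.

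Let $\cP$ be the set of probabilities on $\RN$ with finite first moment. For $\alpha\in\cP$ with barycentre $b(\alpha)$, the \emph{Jensen gap} of $\phi\in\cC$ is
\[
J_\phi(\alpha):=\an{\alpha,\phi}-\phi(b(\alpha))\ge0 .
\]
It does not change when an affine function is added to $\phi$.

\subsection{Reachability}

\begin{definition}
Let $\Phi=(\phi_n)$ be a sequence in $\cC$. Call $\alpha\in\cP$ \emph{cheap} if $\sup_nJ_{\phi_n}(\alpha)<\infty$. Write $x\to y$ if some cheap $\alpha$ with barycentre $x$ has an atom at $y$, and call such an $\alpha$ a \emph{witness}. Put
\[
R_x=R_x(\Phi):=\{y:x\to y\}.
\]
\end{definition}

Every sequence yields a partition into relatively open convex sets.

\begin{proposition}\label{prop:classes}
The relation $\to$ is reflexive and transitive, and $\gr(R)$ is $\sigma$-compact. Each $R_x$ is convex, and $\ri R_x$ is the communicating class $\{y:x\to y\text{ and }y\to x\}$.
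\end{proposition}

If the sequence is summable, the partition confines all martingale transports.

\begin{proposition}\label{prop:confine}
If $\Phi\in\cS$ and $\mu\otimes\gamma\in\cM(\mu,\nu)$, then $\gamma_x(\overline{R_x})=1$ for $\mu$-a.e.\ $x$.
\end{proposition}

The last proposition allows us to replace $A_x$ by $R_x$ in \eqref{eq:E}.

\begin{proposition}\label{prop:compare}
For each $\Phi\in\cS$ there is $\Phi'\in\cS$ such that
\[
\overline{R_x(\Phi')}\subseteq\overline{A_x(\Phi)}\subseteq\overline{R_x(\Phi)}\qquad\text{for all }x\in\RN .
\]
\end{proposition}

\subsection{The sequence with the smallest classes}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Countably many sequences $\Phi^k=(\phi^k_n)_n\in\cS$ can be \emph{merged}: for small enough constants $c_k>0$, listing all the functions $c_k\phi^k_n$ gives one sequence $\Phi\in\cS$. A measure that is cheap for $\Phi$ is cheap for each $\Phi^k$, so $R_x(\Phi)\subseteq R_x(\Phi^k)$ for all $x$ and $k$.

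Let $(U_j)_{j\ge1}$ be a countable base of open sets of $\RN$, and put
\[
H_j(\Phi):=\{x:R_x(\Phi)\cap U_j\neq\emptyset\},\qquad m(\Phi):=\sum_j2^{-j}\mu(H_j(\Phi)).
\]
Each $H_j(\Phi)$ is the projection of a $\sigma$-compact set, hence Borel. Merging the terms of a minimising sequence gives a minimiser $\Psi$ of $m$ on $\cS$.

Given $\Phi\in\cS$, merge it with $\Psi$ into $\Xi$. Then $H_j(\Xi)\subseteq H_j(\Psi)$ for all $j$, and by minimality the differences are $\mu$-null. So for $\mu$-a.e.\ $x$ the convex sets $R_x(\Xi)$ and $R_x(\Psi)$ have the same closure, and therefore the same relative interior. Hence
\begin{equation}\label{eq:least}
\ri R_x(\Psi)\subseteq R_x(\Phi)\qquad\text{for $\mu$-a.e.\ }x .
\end{equation}

By \eqref{eq:least} applied to $\Phi'$ and by Proposition \ref{prop:compare}, we have $\overline{R_x(\Psi)}\subseteq\overline{A_x(\Phi)}$ $\mu$-a.e.\ for every $\Phi\in\cS$, with equality $\mu$-a.e.\ for $\Phi=\Psi$. Thus $E_x:=\overline{R_x(\Psi)}$ is a version of \eqref{eq:E}, and the infimum is attained. Since $x\in\ri R_x(\Psi)=\ri E_x$, we get
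\[
C_x=\ri R_x(\Psi)\qquad\text{for all }x\in\RN .
\]
Now (i) follows from Proposition \ref{prop:classes} and (ii) from Proposition \ref{prop:confine}. Finally, $\gr(C)$ is the intersection of $\gr(R(\Psi))$ with its reflection in the diagonal, and the complement of $\gr(\overline C)$ is $\bigcup_jH_j(\Psi)^c\times U_j$. So both graphs are Borel.
\end{proof}

\section{Proofs and minimality of the components}

\subsection{Proofs of Propositions \ref{prop:classes}--\ref{prop:compare}}\label{sec:proofs}

Let $\alpha,\beta\in\cP$ satisfy $\alpha\ge p\beta$ for some $p>0$. \emph{Collapsing} the part $p\beta$ of $\alpha$ to its barycentre gives the probability $\alpha':=\alpha-p\beta+p\delta_{b(\beta)}$. It has the same barycentre as $\alpha$, and the gaps obey the chain rule
\begin{equation}\label{eq:chain}
J_\phi(\alpha)=J_\phi(\alpha')+pJ_\phi(\beta).
\end{equation}
All terms are non-negative, so $\alpha$ is cheap if and only if both $\alpha'$ and $\beta$ are. In particular,
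\begin{equation}\label{eq:part}
\alpha\text{ cheap},\ \ \alpha\ge p\beta\quad\Longrightarrow\quad\beta\text{ cheap},\ \ b(\alpha)\to b(\beta).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:classes}]
\emph{Reflexivity and transitivity.} The measure $\delta_x$ witnesses $x\to x$. If $\alpha'$ witnesses $x\to y$, with $p=\alpha'(\{y\})$, and $\beta$ witnesses $y\to z$, then $\alpha'-p\delta_y+p\beta$ witnesses $x\to z$ by \eqref{eq:chain}.

\emph{Convexity.} Let $y,z\in R_x$ and $t\in[0,1]$. The average of witnesses for $y$ and $z$ is cheap, has barycentre $x$ and dominates a positive multiple of $t\delta_y+(1-t)\delta_z$. By \eqref{eq:part},
\begin{equation}\label{eq:two}
t\delta_y+(1-t)\delta_z\text{ is cheap}\qquad\text{and}\qquad ty+(1-t)z\in R_x .
\end{equation}

\emph{Two-point witnesses.} For $k\ge2$ consider the probability with barycentre $x$ given by
\[
\alpha^k_{x,y}:=\tfrac1k\delta_y+\big(1-\tfrac1k\big)\delta_w,\qquad w:=x-\tfrac{y-x}{k-1}.
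\]
If $\alpha$ witnesses $x\to y$ and $k$ is large, then $\alpha\ge\frac1k\delta_y$, and collapsing the part $\alpha-\frac1k\delta_y$ gives $\alpha^k_{x,y}$. So $\alpha^k_{x,y}$ is also a witness, with gaps no larger than those of $\alpha$. Hence
\[
\gr(R)=\bigcup_{k\ge2}\bigcap_n\big\{(x,y):J_{\phi_n}(\alpha^k_{x,y})\le k\big\},
\]
which is a countable union of closed sets and so is $\sigma$-compact. We also see that for every $y\in R_x$ and large $k$ the second atom $w$ lies in $R_x$. Thus $x\in\ri R_x$.

\emph{Communicating classes.} If $x\to y\to x$, then $R_y=R_x$, so $y\in\ri R_y=\ri R_x$. Conversely, if $y\in\ri R_x$, write $y=tx+(1-t)z$ with $z\in R_x$ and $t\in(0,1)$. By \eqref{eq:two}, $t\delta_x+(1-t)\delta_z$ witnesses $y\to x$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:confine}]
Since
\[
\int\sum_nJ_{\phi_n}(\gamma_x)\,\mu(dx)=\sum_n\an{\nu-\mu,\phi_n}<\infty,
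\]
the measure $\gamma_x$ is cheap, with barycentre $x$, for $\mu$-a.e.\ $x$. Fix such an $x$ and a closed ball $B$ with $\gamma_x(B)>0$. The barycentre of $\gamma_x(\,\cdot\mid B)$ lies in $B$, and by \eqref{eq:part} it lies in $R_x$. So $\overline{R_x}$ contains the support of $\gamma_x$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:compare}]
Let $V$ be one of the sets in \eqref{eq:A} and let $y\in V$. For large $k$ both atoms of $\alpha^k_{x,y}$ lie in $V$, so $J_{\phi_n}(\alpha^k_{x,y})\to0$ as $n\to\infty$, and $y\in R_x(\Phi)$. As $R_x(\Phi)$ is convex, it contains $A_x(\Phi)$.

For the other inclusion, choose $\lambda_n>0$ increasing to infinity so slowly that $\Phi':=(\lambda_n\phi_n)\in\cS$. Fix $x$, and take affine $a_n\le\phi_n$ with $a_n(x)=\phi_n(x)$. If $\alpha$ witnesses $y\in R_x(\Phi')$, then
\[
0\le\alpha(\{y\})\,(\phi_n-a_n)(y)\le J_{\phi_n}(\alpha)=O(1/\lambda_n).
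\]
So $\ri R_x(\Phi')$ is one of the sets $V$ in \eqref{eq:A}, and taking closures gives the claim.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\subsection{Minimality and polar sets: proof of Theorem \ref{thm:min}}\label{sec:min}

Here we use two classical results. Strassen's theorem \cite{Str} says that if $\lambda\preceq_c\lambda'$ are finite measures with finite first moments, then some kernel $\kappa$ with $b(\kappa_y)=y$ carries $\lambda$ to $\lambda'$. The Jankov--von Neumann theorem \cite[Theorems 18.1 and 21.10]{Kec} says that a Borel subset of $\RN\times\RN$ has a universally measurable projection on the first factor, and contains the graph of a universally measurable map defined on that projection.

The next lemma shows that, of any prescribed motion within the components, some part can be made the first step of a martingale from $\mu$ to $\nu$. Its proof uses the separation argument of Yan \cite{Yan}.

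\begin{lemma}\label{lem:step}
Let $\pi\neq0$ be a positive measure concentrated on $\gr(C)$ whose first marginal is at most $\mu$. Then there are $\mu'\preceq_c\nu$, $\theta'\in\cM(\mu,\mu')$ and a positive measure $\rho\neq0$ with $\rho\le\pi$ and $\rho\le\theta'$.
\end{lemma}

\begin{proof}
The components are relatively open. So, after restricting $\pi$, we may assume that it has bounded support and that, for one fixed $k$, the measure $\alpha^k_{x,y}$ is carried by $C_x$ for $\pi$-a.e.\ $(x,y)$. For $\phi\in\cC$ define $T\phi\in L^1(\pi)$ by $T\phi(x,y):=J_\phi(\alpha^k_{x,y})$. By \eqref{eq:least} and \eqref{eq:two},
\begin{equation}\label{eq:bounded}
\sup_nT\phi_n<\infty\quad\pi\text{-a.e.},\qquad\text{for every }(\phi_n)\in\cS .
\end{equation}
Consider the convex set
\[
G:=\{f\in L^1(\pi):f\le T\phi\text{ for some }\phi\in\cC\text{ with }\an{\nu-\mu,\phi}\le1\}.
\]
Its closure misses some constant. Otherwise we could find $\phi_n\in\cC$ with $\an{\nu-\mu,\phi_n}\le1$ and $\int(4^n-T\phi_n)^+d\pi\le2^{-n}$. Then $T(2^{-n}\phi_n)\to\infty$ $\pi$-a.e., contradicting \eqref{eq:bounded}.

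By the Hahn--Banach theorem there is a non-zero $g\in L^\infty(\pi)$ such that $\sup_{f\in G}\int fg\,d\pi<\infty$. As $G$ contains all non-positive integrable functions, $g\ge0$. Rescale $g$ so that both $g$ and the supremum are at most $1$. Testing with $\phi/(\an{\nu-\mu,\phi}+\varepsilon)$ and letting $\varepsilon\downarrow0$ gives
\begin{equation}\label{eq:budget}
\int g\,T\phi\,d\pi\le\an{\nu-\mu,\phi},\qquad\phi\in\cC .
\end{equation}
Now set
\[
\theta':=\int\delta_x\otimes\delta_x\,\mu(dx)+\int\delta_x\otimes(\alpha^k_{x,y}-\delta_x)\,g(x,y)\,\pi(dx,dy).
\]
The first marginal of $g\pi$ is at most $\mu$, so $\theta'\ge\rho:=g\pi/k\ge0$. By construction $\theta'$ is a martingale transport from $\mu$ to some $\mu'\in\cP$, and $\an{\mu'-\mu,\phi}$ is the left-hand side of \eqref{eq:budget}. Hence $\mu'\preceq_c\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:min}]
(i) Suppose the claim fails. Then the Jankov--von Neumann theorem yields a measure $\pi$ as in Lemma \ref{lem:step} that is concentrated on $\gr(C)\setminus\gr(K)$. Follow $\theta'$ by a Strassen kernel from $\mu'$ to $\nu$. This gives a martingale $(X,X',Y)$ with $(X,X')\sim\theta'$ and $Y\sim\nu$. By assumption $Y\in K_X$ a.s., so $X'=\mathbb E[Y\mid X,X']\in K_X$ a.s. This is impossible, because $\theta'\ge\rho\ne0$ and $\rho(\gr(K))=0$.

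(ii) One direction holds because $\cM(\mu,\nu)\subseteq\Pi(\mu,\nu)$. For the other, let some coupling in $\Pi(\mu,\nu)$ charge the Borel set $Z\subseteq\gr(C)$, and apply Lemma \ref{lem:step} to its restriction $\pi$ to $Z$. The second marginal $\rho_2$ of $\rho$ is dominated by both $\mu'$ and $\nu$, and $\mu'-\rho_2\preceq_c\nu-\rho_2$. Take a Strassen kernel for this pair, use it to move the second coordinate of $\theta'-\rho$, and add $\rho$ back. The result is a transport $\theta\in\cM(\mu,\nu)$ with $\theta(Z)\ge\rho(Z)>0$.
\end{proof}

\begin{remark}
Let $E'_x$ be a Borel version of the essential infimum over all sequences with $\an{\nu-\mu,\phi_n}\to0$, as in \cite{OS}. Then $E'_x\subseteq E_x$ $\mu$-a.e. If the uncorrected statement holds for a pair $(\mu,\nu)$, then all martingale transports are concentrated on $\gr(E')$, and Theorem \ref{thm:min}(i) gives $E'_x=E_x$ $\mu$-a.e. So the correction changes the components only for those pairs for which the uncorrected statement is false.

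Similarly, \cite[Theorem 2.1]{DMT} provides a martingale kernel whose supports have $\mu$-a.e.\ maximal closed convex hulls $K_x$. Theorem \ref{thm:main}(ii) gives $K_x\subseteq\overline{C_x}$ $\mu$-a.e., and Theorem \ref{thm:min}(i) gives the reverse inclusion. Hence $C_x$ coincides $\mu$-a.e.\ with the De March--Touzi component $\ri K_x$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BBHK} J.~Backhoff-Veraguas, M.~Beiglb\"ock, M.~Huesmann and S.~K\"allblad. Martingale Benamou--Brenier: a probabilistic perspective. \emph{Ann. Probab.} 48 (2020), 2258--2289.

\bibitem{BHP} M.~Beiglb\"ock, P.~Henry-Labord\`ere and F.~Penkner. Model-independent bounds for option prices: a mass transport approach. \emph{Finance Stoch.} 17 (2013), 477--501.

\bibitem{BJ} M.~Beiglb\"ock and N.~Juillet. On a problem of optimal transport under marginal martingale constraints. \emph{Ann. Probab.} 44 (2016), 42--106.

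\bibitem{BNT} M.~Beiglb\"ock, M.~Nutz and N.~Touzi. Complete duality for martingale optimal transport on the line. \emph{Ann. Probab.} 45 (2017), 3038--3074.

\bibitem{Cio} K.~J. Ciosmak. Localisation for constrained transports I: theory. arXiv:2312.12281.

\bibitem{DMT} H.~De March and N.~Touzi. Irreducible convex paving for decomposition of multidimensional martingale transport plans. \emph{Ann. Probab.} 47 (2019), 1726--1774.

\bibitem{GHT} A.~Galichon, P.~Henry-Labord\`ere and N.~Touzi. A stochastic control approach to no-arbitrage bounds given marginals, with an application to lookback options. \emph{Ann. Appl. Probab.} 24 (2014), 312--336.

\bibitem{GKL} N.~Ghoussoub, Y.-H. Kim and T.~Lim. Structure of optimal martingale transport plans in general dimensions. \emph{Ann. Probab.} 47 (2019), 109--164.

\bibitem{GLS} N.~Gozlan, T.~Le Gouic and P.-M. Samson. On the quadratic barycentric transport problem. arXiv:2509.04935.

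\bibitem{Kec} A.~S. Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.

\bibitem{OS} J.~Ob{\l}\'oj and P.~Siorpaes. Structure of martingale transports in finite dimensions. arXiv:1702.08433, 2017.

\bibitem{Roc} R.~T. Rockafellar. \emph{Convex Analysis}. Princeton University Press, 1970.

\bibitem{ST} W.~Schachermayer and B.~Tschiderer. The decomposition of stretched Brownian motion into Bass martingales. arXiv:2406.10656.

\bibitem{Str} V.~Strassen. The existence of probability measures with given marginals. \emph{Ann. Math. Statist.} 36 (1965), 423--439.

\bibitem{Yan} J.-A. Yan. Caract\'erisation d'une classe d'ensembles convexes de $L^1$ ou $H^1$. \emph{S\'eminaire de Probabilit\'es} 14 (1980), 220--222.

\end{thebibliography}

\end{document}
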